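\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\pD}{p_{\mathrm{D}}}
\newcommand{\pS}{p_{\mathrm{S}}}
\newcommand{\IC}{I^{\mathrm{C}}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}

\title{Identification of multi-object dynamical systems\\ from single-object assumptions}
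\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameters of a multi-object dynamical system must be learned from observations that are unlabelled, incomplete and mixed with false alarms. The available guarantee for the maximum likelihood estimator (MLE), due to Houssineau, Singh and Jasra, assumes that the multi-object model is identifiable, that its Fisher information is non-singular, that the number of objects has a known bound and that the transition density is bounded away from zero. We dispense with all four assumptions. Identifiability and non-singularity hold exactly when they hold for one object and for the clutter. For smooth and geometrically ergodic single-object models, the unpenalised MLE over all numbers of objects is strongly consistent and asymptotically normal. The proof rests on a theorem for general hidden Markov models which requires no uniform mixing. This theorem also yields consistency and asymptotic normality for the standard tracking model with births and deaths.
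\end{abstract}

\section{Introduction}

In multi-target tracking (MTT), several objects move independently and are observed at discrete times. Some of them are missed at each scan, false alarms are added, and the origin of each observation is unknown. The motion and sensor models depend on parameters which are usually fitted by maximum likelihood \cite{Yildirim}. The likelihood is a sum over all data associations, which makes its large-sample behaviour difficult to describe.

Houssineau, Singh and Jasra \cite{HSJ} established consistency and asymptotic normality of the MLE for a fixed, unknown number $K$ of targets. They deduce identifiability from its single-target counterpart when there is no clutter or when $K=1$, and they assume it in all other cases. They also assume that the multi-target Fisher information is positive definite and that $K$ lies in a known finite set. Finally, their transition density is bounded away from zero, which excludes linear Gaussian dynamics.

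In this article these restrictions are lifted. Theorem~\ref{thm:transfer} shows that identifiability and non-singularity of the information always transfer from one target to many. Theorem~\ref{thm:main}, the main result, gives strong consistency and asymptotic normality under assumptions on one target and on the clutter only. The likelihood is maximised over all $K\geq1$, all detection probabilities and all clutter rates, without any penalty. Theorem~\ref{thm:birth} treats targets that appear and disappear, whose individual dynamics need not be ergodic.

The lower bound on the transition density is inherited from the theory of hidden Markov models (HMMs). The classical proofs of asymptotic normality \cite{BRR,JP,DMR} and the criterion of Douc \cite{Douc} for non-singular information use a finite state space or uniform mixing. Douc, Moulines, Olsson and van Handel \cite{DMOvH} proved consistency under geometric ergodicity and left asymptotic normality for further study. Other approaches work with an enlarged Markov chain containing the filter \cite{Fuh,FuhPang,HLY}; see \cite[Section~1.1]{DMOvH} for a discussion of \cite{Fuh}. Local asymptotic normality for diffusions with finitely many hidden regimes was obtained in \cite{Cheng}. Theorem~\ref{thm:hmm} below gives asymptotic normality from geometric ergodicity, one derivative with enough moments and a non-degeneracy condition, with no hypothesis on the filter. To our knowledge this is new even for a single HMM.

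Several ideas in the proofs are borrowed. Generating functionals are standard for point processes and in tracking \cite{DVJ,Mahler}. The passage from a more informative experiment to a less informative one follows Le Cam and Yang \cite{LCY}, and local asymptotic normality for finite HMMs is due to Bickel and Ritov \cite{BR}. The likelihood ratio is controlled by moments as in \cite{IH}, and wrong parameters are excluded by tests as in \cite{DMOvH}. Pairs of conditional paths are used for filter stability in \cite{KV,DFMP}, and van Handel \cite{vH} proved stability without a rate for non-degenerate observations. The main new ingredient is the quantitative estimate of Lemma~\ref{lem:swap}.

Sections~\ref{sec:notations} and~\ref{sec:background} collect notations and cited results. Section~\ref{sec:consistency} treats the model of \cite{HSJ}, Section~\ref{sec:hmm} general HMMs and Section~\ref{sec:birth} births and deaths. Section~\ref{sec:conclusion} concludes, and the proofs are in the appendices.

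\section{Notations}
\label{sec:notations}

The state space $\bbX$ and the observation space $\bbY$ are standard Borel spaces with $\sigma$-finite reference measures $\dd x$ and $\dd y$. A single target is an HMM $(X_t,Y_t)$ with transition density $f_\theta(x'|x)$, associated kernel $F_\theta$ and observation density $g_\theta(y|x)$. The model is defined for $\theta$ in an open set $O\subseteq\bbR^d$. The true value $\theta^*$ belongs to a compact set $\Theta\subset O$, over which the likelihood is maximised.

A probability measure $\nu$ on $\bbX$ is fixed. We write $P_\theta$ and $\E_\theta$ when $X_0\sim\nu$, and $p_\theta(y_{1:n})$ for the corresponding likelihood. The two-sided stationary law is $\bP_\theta$, with expectation $\bE_\theta$ and observation marginal $\bP^Y_\theta$. A missing subscript refers to the true parameter. The data are generated under $\bP$. An MLE is any measurable $\hat\theta_n$ whose likelihood is at least $1-\epsilon_n$ times the supremum, for a deterministic sequence $\epsilon_n\to0$. The proofs show that this supremum is almost surely finite for large $n$.

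For a signed measure, $\|\mu\|=\sup_{|h|\le1}|\mu(h)|$, while $\|\cdot\|_a$ is the $L^a$ norm. Gradients are taken in the continuous parameters. If $c_\theta\ge0$ is differentiable in $\theta$, then $\nabla c_\theta=0$ wherever $c_\theta=0$, and we set $\nabla\log c_\theta=0$ there. The letter $C$ denotes finite constants that do not depend on $n$.

\section{Background}
\label{sec:background}

The following results are used without proof.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:burk} \emph{Martingales} \cite{HH}. If $(D_t)$ are martingale differences and $a\ge2$, then $\|\sum_tD_t\|_a\le C_a(\sum_t\|D_t\|_a^2)^{1/2}$. If they are stationary, ergodic and square integrable, then $n^{-1/2}\sum_{t\le n}D_t$ converges in distribution to $\calN(0,\E D_1D_1^\tr)$.
\item\label{T:dav} \emph{Covariance inequality} \cite{Davydov}. If $U$ and $W$ are measurable for two $\sigma$-fields with strong mixing coefficient $\alpha$, and $1/a+1/b<1$, then $|\mathrm{Cov}(U,W)|\le C\alpha^{1-1/a-1/b}\|U\|_a\|W\|_b$.
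\item\label{T:morrey} \emph{Morrey's inequality} \cite{AF}. Let $Q\subset\bbR^d$ be a closed cube of side $\ell$, let $m>d$, and let $u\in W^{1,m}(Q)$ be continuous. With $C$ depending only on $d$ and $m$,
\[
\sup_Q|u|^m\le \frac{C}{\ell^{d}}\int_Q\big(|u|^m+\ell^m|\nabla u|^m\big),\qquad
|u(\theta)-u(\theta')|^m\le C|\theta-\theta'|^{m-d}\int_Q|\nabla u|^m .
\]
\item\label{T:dqm} \emph{Loss of information} \cite{LCY,BKRW}. Densities $c_\theta$ are differentiable in quadratic mean (DQM) at $\theta$ with score $s$ if $\|\sqrt{c_{\theta+h}}-\sqrt{c_\theta}-\frac12h^\tr s\sqrt{c_\theta}\|_2=o(|h|)$. In this case the laws of any statistic are DQM, and their score is the conditional expectation of $s$ given the statistic.
\end{enumerate}

\section{Consistency of the maximum likelihood estimator}
\label{sec:consistency}

\subsection{The multi-target tracking model}

There are $K$ independent targets. At each time, each of them is detected with probability $\pD$, independently of everything else. The detections are pooled with a Poisson process of false alarms of intensity $\lambda p_\psi(y)$. The clutter law $P_\psi$ is defined for $\psi$ in an open set $O'\subseteq\bbR^{d'}$ containing a compact set $\Psi$. The scan $\bY_t$ is a finite configuration of points. With respect to the measure $\sum_{M\geq 0}\dd y^{\otimes M}/M!$, its density given the states $\bx=(x_1,\dots,x_K)$ is
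\begin{equation}\label{eq:g}
\bm g_{\bth}(\by|\bx)=e^{-\lambda}\sum_{\alpha}(1-\pD)^{K-|\alpha|}\prod_{(i,j)\in\alpha}\pD\,g_\theta(y_j|x_i)\prod_{j\text{ unmatched}}\lambda p_\psi(y_j),
\end{equation}
where $\alpha$ ranges over the partial matchings between targets and points. This is the model of \cite{HSJ}, up to the normalisation of the reference measure. The parameter set is
\[
\bth=(\theta,K,\pD,\lambda,\psi)\in\bm\Theta=\Theta\times\bbN\times[0,1]\times[0,\infty)\times\Psi,\qquad \bbN=\{1,2,\dots\}.
\]
The notations of Section~\ref{sec:notations} are used with the subscript $\bth$ for the multi-target HMM, whose initial law is $\nu^{\otimes K}$. We always suppose that $\pD^*>0$, since otherwise the targets leave no trace in the data.

\subsection{Assumptions and transferability}

The assumptions concern one target and one false alarm.
\begin{enumerate}[label=\textbf{B.\arabic*},ref=B.\arabic*,series=hyp]
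\item\label{B:erg} There are a measurable $V\ge1$ and constants $c<\infty$ and $\rho\in(0,1)$ such that, for all $\theta\in O$, the kernel $F_\theta$ has an invariant law $\pi_\theta$ with $\pi_\theta(V)\le c$, and
\[
F_\theta^jV(x)\le cV(x),\qquad \|F^j_\theta(x,\cdot)-\pi_\theta\|\le c\rho^jV(x)\qquad(x\in\bbX,\ j\ge0).
\]
Moreover $\nu(V)<\infty$ and $\pi_{\theta^*}\ll\nu F_{\theta^*}$.
\item\label{B:smooth} The densities $f_\theta(x'|x)$, $g_\theta(y|x)$ and $p_\psi(y)$ are continuously differentiable in their parameters. For an exponent $q$ and all $x\in\bbX$, $\theta\in O$ and $\psi\in O'$,
\begin{gather*}
\int|\nabla\log f_\theta(x'|x)|^qf_\theta(x'|x)\,\dd x'+\int|\nabla\log g_\theta(y|x)|^qg_\theta(y|x)\,\dd y\le cV(x),\\
\int|\nabla\log p_\psi(y)|^qp_\psi(y)\,\dd y\le c.
\end{gather*}
\item\label{B:id} For $\theta\in\Theta$ and $\psi\in\Psi$, $\bP^Y_\theta=\bP^Y_{\theta^*}$ implies $\theta=\theta^*$, and $P_\psi=P_{\psi^*}$ implies $\psi=\psi^*$.
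\end{enumerate}
The condition $\pi_{\theta^*}\ll\nu F_{\theta^*}$ is automatic if $f_{\theta^*}>0$ or if $\nu$ has a positive density. The two-sided bound on $f_\theta$ in \cite[A.1]{HSJ} implies \ref{B:erg} with $V=1$, and \ref{B:id} is \cite[A.4]{HSJ}.

\begin{example}\label{ex:lg}
Let $X_t=A_\theta X_{t-1}+Q_\theta^{1/2}W_t$ and $Y_t=H_\theta X_t+R_\theta^{1/2}W'_t$, with standard Gaussian noises and matrices that are $C^1$ in $\theta$. Suppose that, on $\Theta$, the spectral radius of $A_\theta$ is below one and $Q_\theta,R_\theta$ are positive definite. Shrink $O$ so that this holds on its compact closure. For any $q\ge1$, the conditions on the target in \ref{B:erg} and \ref{B:smooth} hold with $V(x)=(1+|x|)^q$ and $\nu=\delta_{x_0}$. Indeed, Pinsker's inequality gives the total variation bound, and each score is at most $C(1+|w|^2+|w||x|)$, where $w$ is the noise.
\end{example}

Under \ref{B:erg} and \ref{B:smooth} with $q>\max(d,2)$, Lemma~\ref{lem:means} provides a square-integrable function $\sigma_n$ of $Y_{1:n}$ such that
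\begin{equation}\label{eq:sigma}
\nabla\bE_\theta[\varphi(Y_{1:n})]\big|_{\theta=\theta^*}=\bE[\varphi(Y_{1:n})\sigma_n]\qquad\text{for all bounded }\varphi.
\end{equation}
Thus $\sigma_n$ is the score of the stationary likelihood. Let $I_n=\bE[\sigma_n\sigma_n^\tr]$ and $\calK=\bigcap_n\ker I_n$. The kernels decrease with $n$, so $\calK=\{0\}$ if and only if some $I_r$ is positive definite. The asymptotic Fisher information is $I=\lim_n I_n/n$, when the limit exists. The same objects for the multi-target model, with $K=K^*$ fixed, are written $\bm\sigma_n$, $\bm\calK$ and $\bm I$. The Fisher information of $p_\psi$ at $\psi^*$ is written $\IC$.

\begin{theorem}[Transfer of identifiability and of information]\label{thm:transfer}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Whenever the stationary laws exist, $\bP^Y_{\bth}=\bP^Y_{\bth^*}$ if and only if
\[
(K,\pD,\lambda)=(K^*,\pD^*,\lambda^*),\qquad \bP_\theta^Y=\bP_{\theta^*}^Y,\qquad \lambda^*P_\psi=\lambda^*P_{\psi^*}.
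\]
\item Assume \ref{B:erg} and \ref{B:smooth} with $q>d+d'+2$, and let $\pD^*<1$ and $\lambda^*>0$. A vector $v=(v_\theta,v_{\mathrm D},v_\lambda,v_\psi)$ lies in $\bm\calK$ if and only if $v_\theta\in\calK$, $v_{\mathrm D}=v_\lambda=0$ and $\IC v_\psi=0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:transfer}. Part a) needs no regularity. It shows that the multi-target identifiability assumption \cite[A.5]{HSJ} follows from \cite[A.4]{HSJ} on the whole parameter set, so it can be replaced by the latter in the theorem of \cite{HSJ} with no other change.

\subsection{Consistency and asymptotic normality}

\begin{theorem}\label{thm:main}
Assume \ref{B:erg}--\ref{B:id} with $q>d+d'+2$, and let $\hat{\bth}_n$ be an MLE over $\bm\Theta$.
\begin{enumerate}[label=\alph*)]
\item Almost surely, $\hat K_n=K^*$ for all large $n$, and the estimates of $\theta$, $\pD$ and $\lambda$ converge to their true values. So does the estimate of $\psi$ if $\lambda^*>0$.
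\item If $\pD^*<1$ and $\lambda^*>0$, then $\bm I$ exists. It is positive definite if and only if $\IC$ is positive definite and the single-target matrix $I_r$ is positive definite for some $r$.
\item Suppose that the conditions in b) hold and that $\theta^*$ and $\psi^*$ are interior points of $\Theta$ and $\Psi$. Then, for the continuous components,
\[
\sqrt n\,(\hat{\bth}_n-\bth^*)\to\calN(0,\bm I^{-1})\quad\text{in distribution.}
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. By Theorem~\ref{thm:transfer}, Assumption~\ref{B:id} is necessary for identifiability when $\lambda^*>0$, and by b) the conditions on $I_r$ and $\IC$ are necessary for $\bm I^{-1}$ to exist. No penalty on $K$ is needed because the models are not nested. The only way to escape to $K=\infty$ with a bounded number of detections is through Poisson counts, and the true counts are not Poisson.

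\section{Analysis of a general hidden Markov model}
\label{sec:hmm}

In this section there is a single HMM, and the conditions on $p_\psi$ are void. One more assumption is needed, at the true parameter only.
\begin{enumerate}[resume*=hyp]
\item\label{B:nd} Either (i) $f_{\theta^*}>0$ everywhere, or (ii) there are a measurable $G\subseteq\bbY$ and $\gamma>0$ such that $g_{\theta^*}(y|x)>0$ on $\bbX\times G$ and $\int_Gg_{\theta^*}(y|x)\,\dd y=\gamma$ for all $x$.
\end{enumerate}
With $G=\bbY$, condition (ii) is the usual non-degeneracy of the observations. In the multi-target model with $\pD^*<1$ it always holds, with $G$ consisting of the empty scan. This is why Theorem~\ref{thm:main} contains no positivity assumption.

\begin{theorem}\label{thm:hmm}
Assume \ref{B:erg} and \ref{B:smooth} with $q>\max(d,2)$.
\begin{enumerate}[label=\alph*)]
\item The distance from $\hat\theta_n$ to $\mathcal S=\{\theta\in\Theta:\bP^Y_\theta=\bP^Y_{\theta^*}\}$ tends to zero almost surely.
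\item Assume also \ref{B:nd}. Then $I$ exists, $\ker I=\calK$, and $\Delta_n=\sigma_n/\sqrt n$ converges in distribution to $\calN(0,I)$. For each $u\in\bbR^d$,
\begin{equation}\label{eq:lan}
\log\frac{p_{\theta^*+u/\sqrt n}(Y_{1:n})}{p_{\theta^*}(Y_{1:n})}=u^\tr\Delta_n-\tfrac12u^\tr Iu+o_{\bP}(1).
\end{equation}
\item If in addition $\mathcal S=\{\theta^*\}$, $\calK=\{0\}$ and $\theta^*$ is interior to $\Theta$, then $\sqrt n(\hat\theta_n-\theta^*)=I^{-1}\Delta_n+o_{\bP}(1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:hmm}. For b), we reveal the hidden state at every $L$th step, which turns the data into an observed Markov chain. We then show that each revealed state adds a bounded amount of information, whatever the value of $L$. The next example shows that \ref{B:nd} cannot be omitted.

\begin{example}
Let $(e_t)$ be independent signs of mean $\theta\in(-\frac12,\frac12)$ and let $(W_t)$ be independent standard Gaussian variables. Take $X_t=(e_{t-1},e_t)$, $Y_t=(e_{t-1}e_t,\theta+W_t)$, $\nu$ uniform and $\theta^*=0$. Assumptions \ref{B:erg}--\ref{B:id} hold. The data determine the signs up to a global flip, so the left-hand side of \eqref{eq:lan} equals
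\[
\frac u{\sqrt n}\sum_{t\le n}W_t-u^2+\log\cosh\Big(\frac u{\sqrt n}\sum_{t\le n}e_t\Big)+o_{\bP}(1).
\]
Its even part in $u$ has a random limit, and \eqref{eq:lan} fails.
\end{example}

\section{Births and deaths}
\label{sec:birth}

Suppose now that at each step every target survives with probability $\pS$ and then moves according to $f_\theta$. New targets appear as a Poisson process of intensity $b\beta_\theta(x)$, where $\beta_\theta$ is a probability density. Observations still follow \eqref{eq:g}. The parameter $\bth=(\theta,\psi,\pS,\pD,b,\lambda)$ ranges over a compact subset of $\Theta\times\Psi\times(0,1)^2\times(0,\infty)^2$. The data are stationary, and the likelihood is computed with no target at time $0$.

Let $P_\theta^\beta$ be the law of the observations $(Y_t)_{t\geq1}$ of one immortal, always detected target with $X_1\sim\beta_\theta$. Let $I_r^\beta$ be the Fisher information of $Y_{1:r}$ under this law at $\theta^*$. Ergodicity is replaced by a growth condition.
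\begin{enumerate}[resume*=hyp]
\item\label{B:birth} For some $V\ge1$ and $c<\infty$, and all $\theta\in O$ and $j\geq0$, we have $F_\theta^jV\le c(1+j)^cV$ and $\beta_\theta(V)\le c$. The density $\beta_\theta$ is $C^1$ in $\theta$, with $\int|\nabla\log\beta_\theta|^q\beta_\theta\le c$ and $\beta_{\theta^*}>0$.
\end{enumerate}

\begin{theorem}\label{thm:birth}
Assume \ref{B:smooth} and \ref{B:birth} with the same $V$ and with $q>d+d'+4$. Assume \ref{B:id} with $P^\beta_\theta$ in place of $\bP_\theta^Y$. Then the MLE is strongly consistent. If moreover $\bth^*$ is an interior point and $\IC$ and some $I^\beta_r$ are positive definite, then $\bm I$ exists, is positive definite, and $\sqrt n(\hat{\bth}_n-\bth^*)\to\calN(0,\bm I^{-1})$ in distribution.
\end{theorem}

The proof is in Appendix~\ref{app:birth}. The regularity conditions hold in Example~\ref{ex:lg} with Gaussian births, even if $A_\theta$ is a fixed matrix of spectral radius one. They therefore cover random walks and the nearly-constant-velocity model with non-singular process noise.

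\section{Conclusion}
\label{sec:conclusion}

Detection failures, clutter and unknown data association reduce the information about the parameters, but they never destroy identifiability and never make the information singular. The MLE recovers the number of targets without a prior bound and is asymptotically normal in models with unbounded states, with or without births and deaths.

Two limitations remain. Theorem~\ref{thm:main}~a) uses one derivative, whereas the consistency result of \cite{HSJ} uses only continuity. Under continuity alone we remove multi-target identifiability, but not the bound on $K$ or the uniform mixing. Also, the moment exponent $q$ must exceed the number of continuous parameters, and we do not know whether this is necessary.

\appendix

\section{Proof of Theorem~\ref{thm:hmm}}
\label{app:hmm}

Fix $m\in(d,q)$. Since $\pi\ll\nu F$, we have $\bP\ll P$ on the $\sigma$-field generated by $(X_t,Y_t)_{t\ge1}$. Hence statements that hold $P$-almost surely hold $\bP$-almost surely, and events of uniformly small $P$-probability have uniformly small $\bP$-probability.

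\subsection{Preliminary estimates}

\begin{lemma}\label{lem:smooth}
Let $c_\theta(x,y)$, $\theta\in O$, be probability densities on a product space that are $C^1$ in $\theta$ and satisfy $\int|\nabla\log c_\theta|^qc_\theta\le\kappa^q$. Let $P_\theta$ be their laws and $p_\theta(y)=\int c_\theta(x,y)\,\dd x$.
\begin{enumerate}[label=(\roman*)]
\item The family is DQM with score $\nabla\log c_\theta$. For bounded $\varphi$, the map $\theta\mapsto\int\varphi c_\theta$ is $C^1$ with gradient $\int\varphi\nabla c_\theta$.
\item Let $Q\subset O$ be a closed cube of side $\ell$. For almost every $y$, $p_\theta(y)$ is continuous on $Q$. For all measurable sets $A$ of values of $y$ and all $\delta>0$,
\begin{align}
\int_A\sup_Qp_\theta\,\dd y&\le C(1+\ell\kappa)^m\sup_QP_\theta(A)^{1-m/q},\label{eq:sup}\\
\int\sup_{\theta,\theta'\in Q,\ |\theta-\theta'|\le\delta\ell}\big|p_\theta^{1/m}-p_{\theta'}^{1/m}\big|^m\dd y&\le C\delta^{m-d}(\ell\kappa)^m,\label{eq:mod}
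\end{align}
where $C$ depends only on $d$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Scheff\'e's lemma, $\theta\mapsto P_\theta$ is continuous in total variation. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_B|\nabla\log c_\theta|^ac_\theta\le\kappa^aP_\theta(B)^{1-a/q}\qquad(1\le a<q).
\end{equation}
Let $w_\theta=\frac12\sqrt{c_\theta}\,\nabla\log c_\theta$ and $\theta'\to\theta$. On $\{c_\theta>0\}$, both $\nabla c_{\theta'}$ and $w_{\theta'}$ converge pointwise. By \eqref{eq:holder} and Vitali's theorem they converge there in $L^1$ and $L^2$ respectively. On $\{c_\theta=0\}$ they tend to zero in the same norms, again by \eqref{eq:holder}. Integrating the derivative of $\sqrt{c+\epsilon}$ and letting $\epsilon\to0$ gives $\sqrt{c_{\theta+h}}-\sqrt{c_\theta}=\int_0^1h^\tr w_{\theta+sh}\,\dd s$ almost everywhere. This identity and its analogue for $c_\theta$ prove (i).

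Apply \ref{T:morrey} to $(c_\theta+\epsilon)^{1/m}$ and let $\epsilon\to0$. This shows that $\sup_Qc_\theta$ is integrable, so $p_\theta(y)$ is continuous for almost every $y$. By Fubini's theorem its weak gradient is $\int\nabla c_\theta\,\dd x$, and Jensen's inequality gives
\[
\big|\nabla(p_\theta+\epsilon)^{1/m}\big|^m\le\int|\nabla\log c_\theta|^mc_\theta\,\dd x.
\]
Now apply \ref{T:morrey} to $(p_\theta+\epsilon)^{1/m}$, let $\epsilon\to0$, integrate in $y$ and use \eqref{eq:holder}.
\end{proof}

Let $\calF_t$ be generated by the states and observations up to time $t$, and set
\[
\xi_t=\nabla\log\big(f_\theta(X_t|X_{t-1})g_\theta(Y_t|X_t)\big),\qquad S_n=\sum_{t=1}^n\xi_t.
\]
Under $P_\theta$ and $\bP_\theta$, the $\xi_t$ are bounded in $L^q$ uniformly in $t$ and $\theta$. They are martingale differences, by Lemma~\ref{lem:smooth}(i) with $\varphi=1$. Hence $\|S_n\|_q\le C\sqrt n$ by \ref{T:burk}, and Lemma~\ref{lem:smooth} applies to the density of $(X_{0:n},Y_{1:n})$ with $\kappa=C\sqrt n$. The same holds when $\nu$ is replaced by the fixed law $\pi$.

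\begin{lemma}\label{lem:conc}
Assume \ref{B:erg}. Let $\varphi_t=\varphi(X_{t:t+r},Y_{t+1:t+r})$ with $|\varphi|\le1$, let $J\subseteq\{0,\dots,n\}$ and let $a\ge2$. Under $P_\theta$ and under $\bP_\theta$,
\[
\Big\|\sum_{t\in J}(\varphi_t-\bE_\theta\varphi_0)\Big\|_a\le C\sqrt n,
\]
where $C$ depends only on $a$, $r$, $c$, $\rho$ and $\nu(V)$.
\end{lemma}

\begin{proof}
For $s\le t$, the conditional mean of $\varphi_t$ given $\calF_s$ is within $\min(2,c\rho^{t-s}V(X_s))$ of $\bE_\theta\varphi_0$. Therefore
\begin{equation}\label{eq:proj}
\big\|\E[\varphi_t|\calF_s]-\bE_\theta\varphi_0\big\|_a\le C\rho^{(t-s)/a}\qquad(s\le t+r).
\end{equation}
The sum equals its conditional mean given $\calF_0$ plus the martingale differences
\[
D_s=\sum_{t\in J,\ t\ge s-r}\big(\E[\varphi_t|\calF_s]-\E[\varphi_t|\calF_{s-1}]\big),\qquad1\le s\le n+r.
\]
Each of these terms is bounded in $L^a$ by \eqref{eq:proj}, and \ref{T:burk} applies.
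\end{proof}

\begin{lemma}\label{lem:means}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For bounded $\varphi$, the map $\theta\mapsto\bE_\theta\varphi(Y_{1:r})$ is $C^1$ on $O$.
\item The series $s_0=\sum_{t\le0}\bE[\xi_t|X_0]$ converges in $L^2(\bP)$, and \eqref{eq:sigma} holds with $\sigma_n=\bE[S_n+s_0|Y_{1:n}]$.
\item If $v\notin\calK$, then $\liminf_n v^\tr I_nv/n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\mu_j(\theta)=\E_\theta\varphi(Y_{j+1:j+r})$ converge to $\bE_\theta\varphi(Y_{1:r})$. They are $C^1$, with
\[
\nabla\mu_j=\sum_{t=1}^{j+r}\E_\theta[\varphi(Y_{j+1:j+r})\xi_t].
\]
Compare each term with the same expectation under $\bP_\theta$. For $t\le j$, both are $O(\rho^{(j-t)/2})$, by \eqref{eq:proj} and because $\xi_t$ is centred. For every $t$, the integrand depends only on $X_s$ and later variables, where $s=\min(t-1,j)$. Their two laws differ by $O(\rho^s)$, so the two expectations differ by $O(\rho^{s/2})$ by the Cauchy--Schwarz inequality. Hence $\nabla\mu_j$ converges uniformly on $O$ to $\sum_{t\le r}\bE_\theta[\varphi(Y_{1:r})\xi_t]$. This proves (i).

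Under $\bP$, the strong mixing coefficient across a gap of length $j$ is $O(\rho^j)$. Thus \ref{T:dav} gives $\|\bE[\xi_t|X_0]\|_2\le C\rho^{|t|(1/2-1/q)}$ for $t\le0$. The Markov property then gives (ii).

If $v\notin\calK$, choose a bounded $\varphi(Y_{1:r})$ with $v^\tr\nabla\bE_\theta\varphi\ne0$ at $\theta^*$. Apply \eqref{eq:sigma} to $\Phi=\sum_{t=0}^{n-r}\varphi(Y_{t+1:t+r})$. By stationarity and Lemma~\ref{lem:conc},
\[
(n-r+1)\,|v^\tr\nabla\bE_\theta\varphi|=|\mathrm{Cov}(\Phi,v^\tr\sigma_n)|\le C\sqrt{n\,v^\tr I_nv}.\qedhere
\]
\end{proof}

\subsection{Proof of part a)}

For any event $A$ determined by $Y_{1:n}$ and any set $Q$ of parameters, Markov's inequality gives
\begin{equation}\label{eq:basic}
P\Big(A\cap\Big\{\sup_Qp_\theta\ge\tfrac12p_{\theta^*}\Big\}\Big)\le2\int_A\sup_Qp_\theta\,\dd y_{1:n}.
\end{equation}
Let $\theta_0\in\Theta\setminus\mathcal S$. By Lemma~\ref{lem:means}(i) there are a bounded $\varphi(Y_{1:r})$, a cube $Q$ centred at $\theta_0$ and $\epsilon>0$ such that $|\bE_\theta\varphi-\bE\varphi|\ge2\epsilon$ on $Q$. Let $\bar\varphi_n$ be the average of $\varphi(Y_{t+1:t+r})$ over $0\le t\le n-r$, and let $A_n=\{|\bar\varphi_n-\bE\varphi|\le\epsilon\}$. By Lemma~\ref{lem:conc}, $P(A_n^c)$ and $\sup_QP_\theta(A_n)$ decay faster than any power of $n$. By \eqref{eq:sup}, so does the right-hand side of \eqref{eq:basic}. The Borel--Cantelli lemma gives $\sup_Qp_\theta<\frac12p_{\theta^*}$ for all large $n$. The points of $\Theta$ at distance at least $\delta$ from $\mathcal S$ are covered by finitely many such cubes, which proves a). \qed

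\subsection{Forgetting of the revealed states}

This subsection concerns the law $\bP$ and assumes \ref{B:nd}. For $y=y_{1:j}$, $x_0=x$ and $x_j=z$, put
\[
\Gamma_y(x,z)=\int\prod_{t=1}^jf(x_t|x_{t-1})g(y_t|x_t)\,\dd x_{1:j-1}.
\]
The first lemma adapts the composition argument behind the existence of small sets \cite[Chapter~5]{MT}.

\begin{lemma}\label{lem:good}
There are $k\ge1$, $\epsilon\in(0,1)$, a measurable set $\mathcal Y\subseteq\bbY^{2k}$ and measurable families of sets $C_y,D_y\subseteq\bbX$ such that $\Gamma_y\ge\epsilon$ on $C_y\times D_y$ for $y\in\mathcal Y$ and, with $Y=Y_{1:2k}$,
\begin{equation}\label{eq:good}
\bP\big(Y\in\mathcal Y,\ X_0\in C_Y,\ X_{2k}\in D_Y,\ \Gamma_Y(X_0,X_{2k})\le1/\epsilon\big)>\tfrac12\bP(Y\in\mathcal Y).
\end{equation}
\end{lemma}

\begin{proof}
Split $y$ into halves $y'$ and $y''$. Given $\delta>0$ and probability densities $\omega_y$ on $\bbX$, identified with their laws, let
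\begin{align*}
C_y&=\big\{x:\ \omega_y\{w:\Gamma_{y'}(x,w)\ge\delta\omega_y(w)\}>2/3\big\},\\
D_y&=\big\{z:\ \omega_y\{w:\Gamma_{y''}(w,z)\ge\delta\}>2/3\big\}.
\end{align*}
On $C_y\times D_y$ we have $\Gamma_y(x,z)=\int\Gamma_{y'}(x,w)\Gamma_{y''}(w,z)\,\dd w\ge\delta^2/3$. As $\delta\downarrow0$, these sets increase to the sets $C_y^0$ and $D_y^0$ defined by the conditions $\Gamma_{y'}>0$ and $\Gamma_{y''}>0$. It suffices to obtain
\[
\bP(X_0\in C_Y^0,\ X_{2k}\in D_Y^0\mid Y\in\mathcal Y)>1/2,
\]
since we can then take $\delta$ small and afterwards $\epsilon\le\delta^2/3$ small.

Under \ref{B:nd}(i), take $k=1$ and $\omega_y(w)\propto\pi(w)g(y_1|w)$. Let $\mathcal Y$ be the set of full probability on which this can be normalised. The conditional probability is then one.

Under \ref{B:nd}(ii), take $\mathcal Y=G^{2k}$ and $\omega_y=\pi$. For $y'\in G^k$, the function $\Gamma_{y'}$ is positive exactly where the $k$-step transition density is positive. By \ref{B:erg}, the set where the latter vanishes has $\pi\otimes\pi$-measure at most $c^2\rho^k$. Hence $C^0_y$ and $D^0_y$ do not depend on $y\in\mathcal Y$ and have $\pi$-measure at least $1-3c^2\rho^k$. The event $\{Y\in\mathcal Y\}$ has probability $\gamma^{2k}$ given the states, so it is independent of them. It remains to choose $k$ with $6c^2\rho^k<1/2$.
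\end{proof}

\begin{lemma}\label{lem:swap}
For every $a>0$ there is $C$ such that, for all $1\le t\le L$,
\[
\big\|\bE[\xi_t|X_0,X_L,Y_{1:L}]-\bE[\xi_t|Y_{1:L}]\big\|_2\le C\min(t,L+1-t)^{-a}.
\]
\end{lemma}

\begin{proof}
Consider one coordinate of $\xi_t$, and call the difference $U$. Given $Y_{1:L}$, let $X'_{0:L}$ be an independent copy of $X_{0:L}$, and let $\xi_t'$ be computed from $X'$. Both $(X,Y)$ and $(X',Y)$ have the stationary law. Since $\bE[U|Y_{1:L}]=0$,
\begin{equation}\label{eq:U}
\bE U^2=\bE[U(\xi_t-\xi_t')].
\end{equation}

Cut each of $[0,t-1]$ and $[t,L]$ into as many intervals of length $2k$ as possible and a remainder. Call the intervals of length $2k$ the left and right \emph{blocks}. Call all the end points \emph{nodes}; they include $0$, $t-1$, $t$ and $L$. Integrate out the states at all other times. The law of what remains is
\[
\frac{\pi(\dd x_0)\pi(\dd x_0')}{\bar p(y_{1:L})}\prod\Gamma_y(x,z)\Gamma_y(x',z').
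\]
Here $\bar p$ is the stationary density of $Y_{1:L}$ and the product is over the intervals between consecutive nodes. In each factor, $y$ denotes the observations of the interval, and $x,x'$ and $z,z'$ denote the states at its left and right ends.

Given these variables, mark the blocks independently, each with probability
\[
\frac{\epsilon^2\,\one\{y\in\mathcal Y;\ x,x'\in C_y;\ z,z'\in D_y\}}{\Gamma_y(x,z)\Gamma_y(x',z')}\le1.
\]
In the joint density that includes the marks, the factor of a marked block is the numerator of this fraction. It is invariant under $x\leftrightarrow x'$ and, separately, under $z\leftrightarrow z'$. The factor of every other interval is invariant when both exchanges are made together.

Fix a marking with a marked left block and a marked right block, and choose one of each. Exchange the two paths at all nodes between these blocks, inner end points included. This preserves the measure and leaves $X_0$, $X_L$ and $Y_{1:L}$ unchanged. It therefore fixes $U$, while it changes the sign of $\xi_t-\xi_t'$. Such markings contribute zero to \eqref{eq:U}. If $E$ is the event that one side has no mark, H\"older's inequality gives
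\[
\|U\|_2\le2\|\xi_t\|_q\,\bP(E)^{1/2-1/q}.
\]

Say that a path is \emph{good} on a block if the event on the left of \eqref{eq:good} holds there. Let $\varphi$ be the indicator of this event minus $\frac12\one\{y\in\mathcal Y\}$, and write its mean as $2b>0$. On any block, $\varphi(X,Y)+\varphi(X',Y)$ is at most the indicator that both paths are good. Suppose that one side has $N\geq1$ blocks. By Lemma~\ref{lem:conc}, applied to each path separately, both sums of $\varphi$ over these blocks exceed $bN$, outside an event whose probability decays faster than any power of $N$. In that case both paths are good on at least $2bN$ blocks. Each such block is marked with probability at least $\epsilon^4$. Thus $\bP(E)$ decays faster than any power of $\min(t,L+1-t)$.
\end{proof}

\subsection{Proof of part b)}

Fix $u$ and $L$, and put $\theta_n=\theta^*+u/\sqrt n$ and $N=\lfloor n/L\rfloor$. In this subsection, constants $C$ do not depend on $L$. Let $Y^j=Y_{(j-1)L+1:jL}$, and let $\calG_j$ be generated by $X_0,X_L,\dots,X_{jL}$ and $Y_{1:jL}$. Define
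\begin{gather*}
\eta_j=\bE[S_{jL}-S_{(j-1)L}\mid X_{(j-1)L},X_{jL},Y^j],\qquad\bar\eta_j=\bE[\eta_j|Y^j],\\
T=\frac1{\sqrt n}\sum_{j\le N}\eta_j,\qquad \bar T=\frac1{\sqrt n}\sum_{j\le N}\bar\eta_j,\qquad J_L=\frac1L\bE[\eta_1\eta_1^\tr],
\end{gather*}
using fixed finite versions of the conditional expectations. The matrices $J_L$ are bounded. Under $\bP$, the $\eta_j$ are stationary ergodic martingale differences for $(\calG_j)$, so $T\to\calN(0,J_L)$ in distribution and $\bE[TT^\tr]\to J_L$.

\emph{Step 1: the score.} The variables $\zeta_j=\eta_j-\bar\eta_j$ are centred. Summing Lemma~\ref{lem:swap} over $t$ with $a=2$ gives $\|\zeta_j\|_2\le C$, while $\|\zeta_j\|_q\le C\sqrt L$. For $|i-j|\ge2$, \ref{T:dav} bounds the covariances of $\zeta_i$ and $\zeta_j$ by $CL\rho^{(|i-j|-1)L(1-2/q)}$. It follows that
\begin{equation}\label{eq:TT}
\|T-\bar T\|_2\le CL^{-1/2}.
\end{equation}
By the Markov property, $\eta_j$ is also the conditional mean of $S_{jL}-S_{(j-1)L}$ given $\calG_\infty$. Lemma~\ref{lem:means}(ii) then gives $\|\Delta_n-\bE[T|Y_{1:n}]\|_2\to0$. Since $\bar T$ is a function of $Y_{1:n}$,
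\begin{equation}\label{eq:DT}
\limsup_n\big(\|\Delta_n-\bar T\|_2+\|\Delta_n-T\|_2\big)\le CL^{-1/2}.
\end{equation}
Letting $L\to\infty$ shows that $I_n/n$ and $J_L$ have a common limit $I$, and that $\Delta_n\to\calN(0,I)$. Lemma~\ref{lem:means}(iii) gives $\ker I=\calK$.

\emph{Step 2: the likelihood with revealed states.} Let $\Gamma^n$ be the function $\Gamma$ at the parameter $\theta_n$. Let $\ell_j$ be the ratio $\Gamma^n_{Y^j}/\Gamma_{Y^j}$ at $(X_{(j-1)L},X_{jL})$, and let $Z^+=\prod_{j\le N+1}\ell_j$. We show that
\begin{equation}\label{eq:lanplus}
\log Z^+=u^\tr T-\tfrac12u^\tr J_Lu+o_{\bP}(1),
\end{equation}
by the standard argument of \cite[Theorem~7.2]{vdV}.

By Lemma~\ref{lem:smooth}(i) and \ref{T:dqm}, the law of $(X_0,Y^1,X_L)$ with $X_0\sim\pi$ is DQM with score $\eta_1$. Put $R_j=2(\sqrt{\ell_j}-1)$ and $e_j=R_j-u^\tr\eta_j/\sqrt n$. Then $n\bE e_1^2\to0$. Moreover $\bE[R_j|\calG_{j-1}]=-H_n(X_{(j-1)L})$, where
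\[
H_n(x)=\iint\Big(\sqrt{\Gamma_y^n(x,z)}-\sqrt{\Gamma_y(x,z)}\Big)^2\dd y\,\dd z,
\]
and $nH_n$ converges in $L^1(\pi)$ to $\frac14\bE[(u^\tr\eta_1)^2|X_0=\cdot\,]$. The martingale $\sum_{j\le N}(e_j-\bE[e_j|\calG_{j-1}])$ tends to zero in $L^2$. Together with the ergodic theorem, this gives
\[
\sum_{j\le N}R_j=u^\tr T-\tfrac14u^\tr J_Lu+o_{\bP}(1),\qquad\sum_{j\le N}R_j^2=u^\tr J_Lu+o_{\bP}(1),\qquad\max_{j\le N+1}|R_j|=o_{\bP}(1).
\]
Since $\log\ell_j=R_j-\frac14R_j^2(1+o(1))$, \eqref{eq:lanplus} follows.

We need these facts under $P$ too. Deleting the first $i$ terms changes $T$, $\bar T$ and $\log Z^+$ by $o(1)$ in probability under both laws. For $\log Z^+$, this follows from continuity in total variation. The laws of the remaining variables under $P$ and $\bP$ differ by $O(\rho^{iL})$. Letting $i\to\infty$ shows that \eqref{eq:lanplus} and the normal limit of $T$ hold under $P$. With \eqref{eq:TT}, it also gives
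\begin{equation}\label{eq:TTP}
\limsup_nP\big(|T-\bar T|>L^{-1/3}\big)\le CL^{-1/3}.
\end{equation}

\emph{Step 3: removing the revealed states.} Work under $P$, and let $Z_n(u)$ be the likelihood ratio in \eqref{eq:lan}. The variable $Z^+$ is the density on $\calG_{N+1}$ of the absolutely continuous part of $P_{\theta_n}$. Hence
\[
Z_n(u)\ge\E[Z^+|Y_{1:n}],\qquad\E Z_n(u)\le1.
\]
By Step 2, $Z^+$ converges in distribution to a log-normal variable of mean one, whose second moment is bounded uniformly in $L$. Thus $\E Z^+\to1$, and $\limsup_n\E(Z^+-B)^+\le C/B$ for $B>0$.

Set $B=L^{1/6}$ and $\tilde Z=B\wedge\exp(u^\tr\bar T-\frac12u^\tr J_Lu)$, which is a function of $Y_{1:n}$. The map $x\mapsto B\wedge e^x$ is bounded by $B$ and is $B$-Lipschitz. By \eqref{eq:lanplus} and \eqref{eq:TTP},
\[
\limsup_n\E|Z_n(u)-\tilde Z|\le\limsup_n\E|Z^+-\tilde Z|\le C/B+CBL^{-1/3}\le CL^{-1/6}.
\]
So $Z_n(u)-\tilde Z\to0$ in $P$-probability, and therefore in $\bP$-probability, as $n\to\infty$ and then $L\to\infty$. In the same double limit, \eqref{eq:DT} shows that $\tilde Z-\exp(u^\tr\Delta_n-\frac12u^\tr Iu)\to0$ under $\bP$. As $\Delta_n$ is tight, \eqref{eq:lan} follows. \qed

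\subsection{Proof of part c)}

Since $\calK=\{0\}$, there is a bounded $\bbR^d$-valued $\varphi(Y_{1:r})$ whose stationary mean has an invertible derivative at $\theta^*$. Thus $|\bE_\theta\varphi-\bE\varphi|\ge2b|\theta-\theta^*|_\infty$ near $\theta^*$, for some $b>0$. For $R\geq1$, consider a shell
\[
R\le\sqrt n\,|\theta-\theta^*|_\infty\le2R
\]
contained in this neighbourhood, and the event $A=\{|\bar\varphi_n-\bE\varphi|\le bR/\sqrt n\}$. Lemma~\ref{lem:conc} gives $P(A^c)\le CR^{-2}$, and $P_\theta(A)\le C_aR^{-a}$ on the shell for every $a$. The shell is a union of at most $4^d$ cubes of side $\ell=R/\sqrt n$, for which $\ell\kappa\le CR$. By \eqref{eq:sup} and \eqref{eq:basic}, the likelihood reaches $\frac12p_{\theta^*}$ on the shell with probability at most $CR^{-2}$. Summing over dyadic $R$ and using a) shows that $\hat u_n=\sqrt n(\hat\theta_n-\theta^*)$ is tight.

Apply \eqref{eq:mod} to the cube of side $2R/\sqrt n$ centred at $\theta^*$. It shows that $u\mapsto Z_n(u)^{1/m}$ is equicontinuous in probability on bounded sets. Hence \eqref{eq:lan} holds uniformly on bounded sets. Comparing its values at $\hat u_n$ and at $I^{-1}\Delta_n$ gives $(\hat u_n-I^{-1}\Delta_n)^\tr I(\hat u_n-I^{-1}\Delta_n)=o_{\bP}(1)$. \qed

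\section{Proof of Theorem~\ref{thm:transfer}}
\label{app:transfer}

We first check that the multi-target model inherits the assumptions.

\begin{lemma}[Transfer of regularity]\label{lem:reg}
Assume \ref{B:erg} and \ref{B:smooth}, and fix $K$. The multi-target HMM satisfies \ref{B:erg} with $\bm V(\bx)=\sum_iV(x_i)$, uniformly in the other parameters. For fixed $\pD$ and $\lambda$ it satisfies \ref{B:smooth} in $(\theta,\psi)$, and under $P_{\bth}$ its one-step score has $L^q$ norm at most $C(K+\lambda)$, with $C$ independent of $\bth$. It satisfies \ref{B:smooth} in $(\theta,\pD,\lambda,\psi)$ when $(\pD,\lambda)$ stays in a compact subset of $(0,1)\times(0,\infty)$. If $\pD^*<1$, it satisfies \ref{B:nd}(ii).
\end{lemma}

\begin{proof}
Total variation distances are subadditive for product measures, which gives \ref{B:erg}. The density \eqref{eq:g} is a finite sum of $C^1$ terms, obtained by forgetting the origins of the points. By Jensen's inequality, the $q$th moment of its score is at most that of the score with the origins revealed. The latter score, like that of the transition, is a sum of one term per target and one term per false alarm. When $\pD$ and $\lambda$ vary, it also contains binomial and Poisson scores, which have all moments. Minkowski's inequality gives the bounds. Finally, the empty scan has probability $e^{-\lambda^*}(1-\pD^*)^K$ whatever the states.
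\end{proof}

For measurable $h_1,\dots,h_n:\bbY\to[0,\frac12]$, let
\begin{equation}\label{eq:pgfl}
\Phi(h)=\bE_{\bth}\prod_{t=1}^n\prod_{y\in\bY_t}\big(1-h_t(y)\big).
\end{equation}
This functional determines the law of $\bY_{1:n}$, and more generally any finite signed measure on such sequences of configurations \cite{DVJ}. By independence,
\begin{equation}\label{eq:logpgfl}
\log\Phi(h)=-\lambda\sum_tP_\psi(h_t)+K\log H(h),\qquad H(h)=\bE_\theta\prod_t\big(1-\pD h_t(Y_t)\big).
\end{equation}
Take $n=1$ and let $Q_\theta$ be the stationary law of $Y_1$. For $z\in[0,1]$,
\begin{equation}\label{eq:one}
\log\Phi(zh)=-z\lambda P_\psi(h)+K\log\big(1-z\pD Q_\theta(h)\big).
\end{equation}

a) Suppose that the two observation laws agree. For constant $h$, the coefficients of $z^2$ and $z^3$ in \eqref{eq:one} determine $K\pD^2$ and $K\pD^3$, which are non-zero at the true parameter. They therefore determine $\pD$ and $K$, and the coefficient of $z$ then determines $\lambda$. For general $h$, the coefficient of $z^2$ determines $Q_\theta(h)\ge0$, and the coefficient of $z$ determines $\lambda P_\psi(h)$. By \eqref{eq:logpgfl}, $H$ is determined. The coefficient of $z_1\cdots z_n$ in $H(z_1h_1,\dots,z_nh_n)$ is $(-\pD)^n\bE_\theta\prod_th_t(Y_t)$, so $\bP_\theta^Y$ is determined. The converse is immediate.

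b) Let $\partial$ denote the derivative at $\bth^*$ in the direction $v$. If $v\in\bm\calK$, then $\partial\Phi=0$ by \eqref{eq:sigma}. Differentiating \eqref{eq:one} gives
\[
\partial\big(\lambda P_\psi(h)\big)+\frac{K^*\,\partial\big(\pD Q_\theta(h)\big)}{1-z\pD^*Q_{\theta^*}(h)}=0\qquad(0<z\le1).
\]
If $h\ge\frac14$, the denominator is not constant in $z$, so both derivatives vanish. A constant $h$ gives $v_\lambda=v_{\mathrm D}=0$. The choice $h=(1+\one_B)/4$ gives $\partial P_\psi(B)=0$ for all $B$, that is, $\IC v_\psi=0$. Now \eqref{eq:logpgfl} gives $\partial H=0$. Taking the top coefficient as above yields $\bE[v_\theta^\tr\sigma_n\prod_th_t(Y_t)]=0$ for all $h$, so $v_\theta\in\calK$.

Conversely, these conditions give $\partial\Phi=0$ by \eqref{eq:logpgfl}. The signed measure with density $v^\tr\bm\sigma_n$ then has zero generating functional, so $v\in\bm\calK$. \qed

\section{Proof of Theorem~\ref{thm:main}}
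\label{app:main}

We work under $P=P_{\bth^*}$, with respect to which the law of the data is absolutely continuous. Let $\mathcal S$ be the set of parameters with the true observation law. By Theorem~\ref{thm:transfer} and \ref{B:id}, it equals $\{\bth^*\}$, except that $\psi$ is free when $\lambda^*=0$. Fix $\delta\in(0,1)$. Let $\mathcal A$ consist of the parameters that have $K\ne K^*$ or lie at distance at least $\delta$ from $\mathcal S$. For a), it suffices to show that $\sup_{\mathcal A}p_{\bth}<\frac12p_{\bth^*}$ for all large $n$, almost surely.

\emph{Step 1: reduction to polynomially many values of $(K,\pD,\lambda)$.} Let $M$ be the total number of points in $\bY_{1:n}$, let $\Lambda=K^*+\lambda^*+1$ and let $E_n=\{M\le\Lambda n\}$. The numbers of points in the scans are i.i.d., so $E_n$ holds for all large $n$. Expanding \eqref{eq:g} and integrating out the states gives
\begin{equation}\label{eq:expand}
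p_{\bth}(\by_{1:n})=\sum_\Pi(K)_k\,\pD^j(1-\pD)^{nK-j}\,\lambda^{M-j}e^{-n\lambda}\,w_\Pi(\theta,\psi).
\end{equation}
Here $\Pi$ declares $M-j$ points to be clutter and partitions the other $j$ points into $k\le K$ non-empty tracks, each with at most one point per scan. The factor $(K)_k=K(K-1)\cdots(K-k+1)$ counts the labellings of the tracks. The weight $w_\Pi\ge0$ is the product of the single-target densities of the tracks and of the clutter densities. It does not depend on $K$, $\pD$ or $\lambda$.

For large $n$, on $E_n$, each of the following replacements decreases every term of \eqref{eq:expand} by at most a constant factor.
\begin{enumerate}
\item Replace $\lambda$ by $\lambda\wedge\Lambda$ and $\pD$ by $\pD\wedge(\Lambda/K)$. No term decreases, because $\lambda^{M-j}e^{-n\lambda}$ is non-increasing for $\lambda\ge(M-j)/n$ and $\pD^j(1-\pD)^{nK-j}$ is non-increasing for $\pD\ge j/(nK)$.
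\item If $K>K_0=n^2$, replace $(K,\pD)$ by $(K_0,p')$ with $p'=K\pD/K_0\le\Lambda/n^2$. There is nothing to check if $\pD=0$. Otherwise $k\le j\le\Lambda n$ gives
\[
\frac{(K)_k\pD^j}{(K_0)_k(p')^j}\le\frac{K_0^k}{(K_0)_k}\le\Big(1-\frac\Lambda n\Big)^{-\Lambda n},\qquad
\frac{(1-\pD)^{nK-j}}{(1-p')^{nK_0-j}}\le e^{j\pD+nK_0(p')^2}\le e^{2\Lambda^2/n}.
\]
\item Replace $\lambda$ by $\lceil n\lambda\rceil/n$, which costs a factor at most $e$. With $h=1/(nK)$, choose $0\le i<nK$ such that $\pD\in[ih,(i+1)h]$, and replace $\pD$ by $p'=(i+1)h/(1+h)$. This point lies in the same interval, and
\[
\pD^j(1-\pD)^{nK-j}\le\big((i+1)h\big)^j(1-ih)^{nK-j}=(1+h)^{nK}(p')^j(1-p')^{nK-j}.
\]
The cost is again at most $e$.
\end{enumerate}
The resulting triples $(K,\pD,\lambda)$ lie in a set $\mathcal T_n$ with at most $Cn^6$ elements, all having $K\le n^2$. For large $n$, the replacements send $\mathcal A$ into the union of
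\begin{align*}
\mathcal A_1&=\{\bth\in\bm\Theta:\ K\ne K^*,\ K\pD\le\Lambda+1,\ \lambda\le\Lambda+1\},\\
\mathcal A_2&=\{\bth\in\bm\Theta:\ K=K^*,\ \lambda\le\Lambda+1,\ \mathrm{dist}(\bth,\mathcal S)\ge\delta/2\}.
\end{align*}

\emph{Step 2: tests.} The number of points in a scan has generating function $z\mapsto(1-\pD z)^Ke^{-\lambda z}$, in the convention of \eqref{eq:pgfl}. Any limit of such functions along $\mathcal A_1$ is either of the same form with $K\neq K^*$, or is $e^{-\mu z}$ for some $\mu$. Neither equals the true function, as the coefficients of $z^2$ and $z^3$ in the logarithm show. Hence the distribution functions of the counts on $\mathcal A_1$ are at uniform distance at least $3\epsilon$ from the true one, for some $\epsilon>0$.

Consider the event that the empirical distribution function of the counts is uniformly within $\epsilon$ of the true one. It holds for all large $n$ by the Glivenko--Cantelli theorem. By Hoeffding's inequality, its probability is at most $2e^{-2n\epsilon^2}$ for every $(K,\pD,\lambda)$ occurring in $\mathcal A_1$ and every $(\theta,\psi)\in O\times O'$.

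The set $\mathcal A_2$ is compact. The stationary mean of a bounded function of $\bY_{1:r}$ is continuous in $(\theta,\psi)$, by Lemmas~\ref{lem:means} and~\ref{lem:reg}. It is uniformly Lipschitz in $(\pD,\lambda)$, as one sees by coupling the detections and the clutter. So each point of $\mathcal A_2$ has a neighbourhood on which some such mean stays away from its true value. The corresponding event is defined as in the proof of Theorem~\ref{thm:hmm}~a) and is controlled by Lemma~\ref{lem:conc}.

Intersect $E_n$ with the event for $\mathcal A_1$ and with the events for a finite cover of $\mathcal A_2$. The resulting event $A_n$ holds for all large $n$ almost surely. Moreover $\mathcal A_1\cup\mathcal A_2$ is covered by finitely many sets $Q\times R$, where $Q\subset O\times O'$ is a closed cube and $R$ is a set of triples, on each of which $P_{\bth}(A_n)\le C_an^{-a}$ for every $a$.

\emph{Step 3: conclusion.} For a triple in $\mathcal T_n$, Lemma~\ref{lem:reg} and Minkowski's inequality bound the $L^q$ norm of the complete-data score in $(\theta,\psi)$ by $\kappa=Cn^3$. Fix $m\in(d+d',q)$. Step 1 and \eqref{eq:sup} give
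\[
\int_{A_n}\sup_{\mathcal A}p_{\bth}\le C\sum_{Q\times R}\ \sum_{\mathcal T_n\cap R}\ \int_{A_n}\sup_{(\theta,\psi)\in Q}p_{\bth}\le C_a\,n^{6+3m-a(1-m/q)}.
\]
This is summable for large $a$. Part a) follows from \eqref{eq:basic} and the Borel--Cantelli lemma. The same bound without the tests shows that $\sup_{\bm\Theta}p_{\bth}$ is almost surely finite on $E_n$.

By Lemma~\ref{lem:reg}, Theorem~\ref{thm:hmm}~b) applies to the model with $K=K^*$, whose parameter has dimension $d+d'+2$. Thus $\bm I$ exists and $\ker\bm I=\bm\calK$, and b) follows from Theorem~\ref{thm:transfer}~b). By a), $\hat{\bth}_n$ eventually has $K=K^*$ and lies in a small closed cube around $\bth^*$, over which it is an MLE. Theorem~\ref{thm:hmm}~c) applied to this cube proves c). \qed

\section{Proof of Theorem~\ref{thm:birth}}
\label{app:birth}

We apply Theorem~\ref{thm:hmm} to the HMM whose state is the finite configuration of targets. The scalar parameters are restricted to a relatively compact neighbourhood of their range.

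\emph{Regularity.} The transition density has the form \eqref{eq:g}, with $(f_\theta,\pS,b\beta_\theta)$ in place of $(g_\theta,\pD,\lambda p_\psi)$. At $\bth^*$ it is positive, because all targets may die and $\beta_{\theta^*}>0$. This gives \ref{B:nd}(i) and the absolute continuity required in \ref{B:erg}.

After $j$ steps from $\bx$, the state is the union of the survivors of $\bx$ and of an independent Poisson process of intensity $\iota_j=b\sum_{i<j}\pS^i\beta_\theta F_\theta^i$. The invariant law is Poisson with intensity $\iota_\infty=\bar K\tilde\pi$, where $\bar K=b/(1-\pS)$ and $\tilde\pi$ is a probability measure. The total variation distance between these two laws is at most $2\pS^j(\#\bx+\bar K)$. Let
\[
\bm V(\bx)=(1+\#\bx)^q\Big(1+\sum_iV(x_i)\Big),
\]
so that $\bm V(\bx\cup\bx')\le\bm V(\bx)\bm V(\bx')$. The mean of $\bm V$ over the survivors is at most
\[
(1+\#\bx)^q\Big(1+\pS^j\sum_iF^j_\theta V(x_i)\Big)\le C\bm V(\bx).
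\]
Its mean over the Poisson process is $\E(1+M)^q+\iota_j(V)\,\E(2+M)^q$, where $M$ is Poisson with mean at most $\bar K$. By \ref{B:birth}, this is bounded uniformly in $j\le\infty$. Hence \ref{B:erg} holds. The argument of Lemma~\ref{lem:reg} bounds the $q$th moments of both scores by $C\bm V(\bx)$, which is \ref{B:smooth}.

\emph{Identifiability and information.} Define $\Phi$ by \eqref{eq:pgfl}, now allowing $0\le h_t\le1$. It is positive because all scans may be empty. Let $\tilde\E$ refer to one immortal target with $X_1\sim\tilde\pi$. In stationarity the trajectories form a Poisson process. Its exponential formula, with the product over time expanded, gives
\[
\log\Phi(h)=-\lambda\sum_tP_\psi(h_t)+\sum_{\emptyset\ne A\subseteq\{1,\dots,n\}}(-\pD)^{|A|}\,\bar K\,\pS^{\max A-\min A}\,\tilde\E\prod_{t\in A}h_t(Y_{t-\min A+1}).
\]
By inclusion--exclusion, the term indexed by any $A$ with $|A|\ge2$ is a linear combination of values of $\log\Phi$.

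For $h\equiv1$, the sets $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$ give $\bar K\pD^2\pS$, $\bar K\pD^2\pS^2$ and $-\bar K\pD^3\pS^2$. Their ratios yield $\pS$ and $\pD$, and then $\bar K$ and $b$. The set $\{1,\dots,n\}$ yields $\tilde\E\prod_{t\le n}h_t(Y_t)$ for $n\ge2$, and hence for $n=1$ on taking $h_2\equiv1$. The case $n=1$ of the formula now yields $\lambda$ and $P_\psi(h)$. Finally, $\tilde\pi=(1-\pS)\beta_\theta+\pS\tilde\pi F_\theta$, so
\[
(1-\pS)\,\E^\beta_\theta\prod_{t\le n}h_t(Y_t)=\tilde\E\prod_{t\le n}h_t(Y_t)-\pS\,\tilde\E\prod_{t\le n}h_t(Y_{t+1}).
\]

Thus each of $\pS$, $\pD$, $b$, $\lambda$, $P_\psi(h)$ and $\E_\theta^\beta\prod_th_t(Y_t)$ is a fixed smooth function of finitely many stationary means of bounded functions of the scans. Equality of the observation laws therefore forces $\bth=\bth^*$. If $v\in\bm\calK$, the chain rule shows that all these quantities have zero derivative in the direction $v$. The four scalar components of $v$ then vanish, $\IC v_\psi=0$, and $I_r^\beta v_\theta=0$ for every $r$. Under the positivity hypotheses this gives $\bm\calK=\{0\}$, and Theorem~\ref{thm:hmm} completes the proof. \qed

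\end{document}
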